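# On the Gaussian curvature of a causal horizon without symmetry

Claude

*Autonomous unpublished manuscript*

PACS: 04.20.Cv, 02.40.Ky, 98.80.Es

**Abstract**

The Gaussian curvature of a causal horizon defines a function $\Lambda(t)$ of time alone only if the horizon is foliated by round spheres. We prove that every observer in an arbitrary spacetime has a canonical such foliation of the light cone, as long as the ratio of shear to expansion does not exceed $1/3$. Under mild conditions at infinity it covers the whole cone. The constant $1/3$ is optimal. The null energy condition then gives $\Lambda(t)\ge t^{-2}$, and the lowest Dirac quantum on each leaf has energy exactly $\Lambda^{1/2}$.

&nbsp;

Sections of constant curvature on a null hypersurface have been needed both in cosmology and in the characteristic formulation of Einstein's equations [1–5].

H. Culetu [1] proposed to identify a time dependent "cosmological constant" with the Gaussian curvature of the causal horizon, and associated to it an energy $W\propto\Lambda^{1/2}$. He evaluated it on symmetry spheres of the Hawking wormhole and of de Sitter space. Without symmetry, the curvature of a section varies from point to point and this prescription gives no function of time.

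R. Bartnik [2] based his null quasi-spherical gauge on the assumption that a null hypersurface is foliated by round spheres. He studied the linearized problem and left the general availability of the gauge open. The foliation exists on shear-free expanding hypersurfaces [3]. M. Spillane [4] treated axisymmetric Bondi metrics.

H. Roesch [5] obtained the result closest to ours. He showed that on a convex null cone an isometric embedding can be continued for a short parameter interval along a path of metrics. Under decay assumptions, he foliated a neighbourhood of infinity by rescaled copies of any given metric.

K. Kröncke and M. Wolff [6], and B. Lambert and J. Scheuer [7], considered a different condition, constant spacetime mean curvature, near infinity and near a marginally trapped surface respectively.

In this letter we construct the round foliation from the vertex to infinity and find the exact amount of shear it tolerates. The main difficulty is that neighbouring round sections may cross. Convexity of the cone does not prevent this.

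We set $c=\hbar=G=1$. Spacetimes are smooth and four dimensional. We discuss future cones; past cones are treated identically.

Consider an observer with velocity $U$ at an event $O$. Let $S$ be the sphere of null directions at $O$ and $\omega$ its unit round metric as seen by $U$. The generators have tangent $\ell$ and affine parameter $s$, with $g(\ell,U)=-1$ at $O$. The cone carries a family of metrics $\gamma(s,x)$ on $T_xS$, and the area distance $r$ is defined by $dA_\gamma=r^2dA_\omega$.

Let $N=\{0\le r<r_1(x)\}$ be an open part of the cone on which the expansion is positive, so that $r$ is a parameter along each generator. Write

$$\gamma=r^2\hat g(r,x),\qquad \tfrac12\, r\partial_r\gamma=\gamma+\sigma . \tag{1}$$

The metric $\hat g=\omega+O(r^2)$ is smooth across $r=0$. The tensor $\sigma$ is trace-free, and we denote its eigenvalues relative to $\gamma$ by $\pm|\sigma|$. If $\chi_1\ge\chi_2$ are the null principal curvatures, our hypothesis is

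$$|\sigma|=\frac{\chi_1-\chi_2}{\chi_1+\chi_2}\le\frac13,\qquad\text{that is,}\qquad \chi_1\le2\chi_2 . \tag{2}$$

A *cut* is a graph $r=r(x)$, with induced metric $\gamma(r(x),x)$. It is *round* if this metric has constant curvature $\Lambda=R^{-2}$. A smooth family $r(R,x)$ of round cuts has the lapse

$$f=\frac{\partial\ln r}{\partial\ln R},$$

and it is a foliation when $f>0$. We call the family *centred* if on each cut $f$ has no $l=1$ spherical harmonic component. We say that it *starts with $U$* if $r/R$ extends smoothly to $R=0$ with the value 1.

We shall prove three statements.

**(A)** *Suppose (2) holds on $N$. Every round cut is a leaf of a unique maximal centred foliation by round cuts. Every observer at $O$ has a unique maximal centred foliation starting with that observer. These foliations continue outwards until their leaves are no longer confined to a compact subset of $N$.*

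**(B)** *Suppose also that $r_1=\infty$ and that, for some $\delta>0$,*

$$\hat g,\quad \hat g^{-1},\quad \nabla\hat g,\quad r^{\delta}|\sigma|\qquad\text{are bounded}, \tag{3}$$

*where $\nabla$ is the covariant derivative of $\omega$ at fixed $r$. Then the observer's foliation exists for all $R>0$, covers the cone minus its vertex, and satisfies $R/C\le r\le CR$ for some constant $C$.*

**(C)** *For every $k_0>1/3$ there is a spacetime with a complete light cone obeying (3), $|\sigma|\le k_0$ and $\mathrm{Ric}(\ell,\ell)=0$, on which (A) and (B) both fail. One of its round cuts is not a leaf of any smooth foliation by round cuts, even locally, and the centred foliation of one observer does not cover the cone.*

Condition (3) holds whenever $\hat g$ extends as a smooth metric to $1/r=0$. This is the case for a cone that meets a smooth conformal infinity, flat or de Sitter, transversally and without conjugate points.

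Let us begin with the equation for the lapse. Let $h$ be the metric of the unit sphere $\mathbb S^2$. Given a family of round cuts, choose orientation preserving maps $\Psi_R:S\to\mathbb S^2$, smooth in $R$, such that

$$R^2\,\Psi_R^*h=\gamma(r(R,x),x). \tag{4}$$

Define a vector field $\beta$ by $R\,\partial_R\Psi_R=\beta\circ\Psi_R$. We carry $f$ and $R^{-2}\sigma$ to $\mathbb S^2$ by $\Psi_R$ and keep the names $f$ and $\sigma$. Differentiating (4) gives $h+\frac12\mathcal L_\beta h=f(h+\sigma)$, or

$$f=1+\tfrac12\operatorname{div}\beta,\qquad D\beta=f\sigma , \tag{5}$$

where $D\beta$ is the trace-free part of $\frac12\mathcal L_\beta h$. Equivalently,

$$L\beta=\sigma,\qquad LX:=DX-\tfrac12\sigma\operatorname{div}X . \tag{6}$$

This operator, and the device of fixing the $l=1$ modes in order to invert it, are Bartnik's [2].

The kernel $\mathcal K$ of $D$ consists of the six conformal Killing fields, and $D$ maps $\mathcal K^\perp$ onto the trace-free symmetric tensors. Put $T=\frac12\operatorname{div}D^{-1}$. For a normalized harmonic $Y$ with eigenvalue $\mu=l(l+1)$, Bochner's formula gives

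$$\int|D\nabla Y|^2=\frac{\mu(\mu-2)}4,\qquad \int\big(\tfrac12\operatorname{div}\nabla Y\big)^2=\frac{\mu^2}4 .$$

Here $|\cdot|$ is again the positive eigenvalue. The rotated gradients are divergence-free, and $D$ preserves the orthogonality of all these modes. Since $\mu\ge6$ on $\mathcal K^\perp$,

$$\|T\|_{L^2\to L^2}=\sqrt{3/2}. \tag{7}$$

Hence $L=(1-\sigma T)D$ is invertible on $\mathcal K^\perp$ whenever $\sup|\sigma|<\sqrt{2/3}$. It is also elliptic, because its symbol at a covector $\zeta$, applied to $X$, has norm at least $\frac12(1-|\sigma|)|\zeta||X|$. For smooth $\sigma$ it is therefore an isomorphism from $\mathcal K^\perp\cap C^{n+1,\alpha}$ onto $C^{n,\alpha}$.

The central point of the proof is the following positivity property.

*If $\sigma$ is smooth, $|\sigma|\le1/3$, and $\beta\in\mathcal K^\perp$ solves (6), then $f>0$ everywhere.*

To prove it, replace $\sigma$ by $\tau\sigma$ with $0\le\tau\le1$. The lapse depends continuously on $\tau$ and equals 1 at $\tau=0$. If the claim fails, there is a first $\tau$ at which the lapse has a zero. It is thus enough to exclude the case $f\ge0$ with $f(P)=0$ at some point $P$.

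On the unit sphere $\nabla^a\nabla^b(D\beta)_{ab}=\frac12(\Delta+2)\operatorname{div}\beta$. Eq. (5) then yields

$$(\Delta+2)f-\nabla^a\nabla^b(f\sigma_{ab})=2 . \tag{8}$$

Take polar coordinates $(\theta,\varphi)$ about $P$ and the test function

$$w(\theta)=-\frac{(\pi-\theta)\cos2\theta}{\sin\theta}. \tag{9}$$

It is smooth except at $P$, where it grows like $1/\theta$. It is borrowed from the three-sphere, where it is a generalized Green function of $\Delta+3$. Indeed, $v=w\sin\theta$ obeys $v''+4v=-4\sin2\theta$ and $\int_0^\pi v\,d\theta=0$, so that

$$w''+2\cot\theta\,w'+3w=-8\cos\theta,\qquad \int_{\mathbb S^2}w\,dA=0 . \tag{10}$$

Set $q=\cot\theta\,w'-w''$. Differentiation gives

$$q\sin^3\theta=3(\pi-\theta)+\sin\theta\cos\theta\,(3+2\sin^2\theta)=8\int_\theta^\pi\sin^4\theta'\,d\theta' .$$

Thus $q>0$ for $0<\theta<\pi$. On $\mathbb S^2$, using (10) and orthonormal components of $\sigma$,

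$$(\Delta+2)w=-\tfrac{16}3\cos\theta-\tfrac13q,\qquad \sigma^{ab}\nabla_a\nabla_bw=\sigma_{\varphi\varphi}\,q .$$

Multiply (8) by $w$ and integrate by parts over $\theta>\epsilon$. Since $P$ is a minimum, $f=O(\theta^2)$ and $\nabla f=O(\theta)$, so the boundary terms are $O(\epsilon)$. In the limit we obtain

$$\int f\,q\,\Big(\frac13+\sigma_{\varphi\varphi}\Big)\,dA=-\frac{16}3\int f\cos\theta\,dA . \tag{11}$$

The right side vanishes because $\beta\in\mathcal K^\perp$. The integrand on the left is nonnegative, so it vanishes too. By (8), $f$ cannot vanish on an open set. Therefore $\sigma_{\varphi\varphi}=-1/3$ for all $0<\theta<\pi$. Approaching $P$ along two perpendicular meridians gives $\operatorname{tr}\sigma(P)=-2/3$. This contradicts $\operatorname{tr}\sigma=0$, and positivity is proved.

We also need an estimate for a single cut. Put $y=\ln r$. Take a local oriented $\omega$-orthonormal coframe $\varepsilon^i$ and set $e^i=e^yB^i{}_j\varepsilon^j$, where $B(y,x)$ is the positive square root of $\hat g$. If $de^i=c^ie^1\wedge e^2$, the connection form $\varpi=-c^1e^1-c^2e^2$ satisfies $d\varpi=K\,e^1\wedge e^2$, with $K$ the Gaussian curvature. Its difference from the connection form of $\varepsilon^i$ is a globally defined one-form.

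Write $\partial_ye^i=M^i{}_je^j$. By (1), the symmetric part of $M$ is $1+\sigma$. The terms of $\varpi$ that contain $dy$ add up to $-*(M^c\,dy)$, where the cofactor matrix $M^c$ has symmetric part $1-\sigma$. In the remaining terms the factor $e^y$ cancels. For a round cut we thus find

$$\operatorname{div}_\omega\big(a(y,x)\nabla y+b(y,x)\big)=1-J,\qquad J=r^2/R^2 . \tag{12}$$

The coefficients $a,b$ are smooth, and they are bounded in terms of $\hat g$, $\hat g^{-1}$ and $\nabla\hat g$. The symmetric part of $a$ is at least $(1-|\sigma|)\hat g^{-1}$. By (4), $J$ is the Jacobian of $\Psi_R$.

Since $J$ has mean 1, we have $y=\ln R$ somewhere. Under (2), the energy estimate and the De Giorgi–Nash–Moser theorem [8, Theorem 8.24] therefore give, for any $p>1$,

$$\|J\|_{L^p}\le C\quad\Longrightarrow\quad\|y-\ln R\|_{C^{\alpha}}\le C' . \tag{13}$$

Here $\alpha>0$ and $C'$ depend only on $p$, $C$ and the bounds for $\hat g,\hat g^{-1},\nabla\hat g$ along the cut.

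We can now prove (A). For an orientation preserving $C^{3,\alpha}$ diffeomorphism $\Psi:S\to\mathbb S^2$ with Jacobian $J$, define

$$F(R,\Psi)=\text{the $\omega$-trace-free part of }\ \ J^{-1}\Psi^*h-\hat g(RJ^{1/2},x).$$

This is a smooth map into $C^{2,\alpha}$ tensors, also across $R=0$. Both metrics in the formula have the area form of $\omega$, so they coincide exactly when $F=0$.

For $R>0$, the zeros of $F$ are the round cuts $r=RJ^{1/2}$ together with their maps (4). They are smooth by (12). For $R=0$, the zeros are the conformal maps.

At a zero, the derivative of $F$ in the direction $(\delta R,\ \delta\Psi=X\circ\Psi)$ is, up to an invertible algebraic factor,

$$LX-\frac{\sigma}{R}\,\delta R ,$$

where $\sigma/R$ is read as zero at $R=0$. By the implicit function theorem the zeros form a smooth seven dimensional manifold $\mathcal M$. At each point there is exactly one tangent vector with $\delta R=1$ and $X\in\mathcal K^\perp$. The last condition reads

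$$\int_S h(\delta\Psi,Z\circ\Psi)\,J\,dA_\omega=0\qquad\text{for all }Z\in\mathcal K ,$$

which depends smoothly on $\Psi$. We have thus defined a smooth vector field on $\mathcal M$. The same construction works in every $C^{n,\alpha}$, so its integral curves are smooth in $(R,x)$.

Along an integral curve, $\beta=RX$ lies in $\mathcal K^\perp$ and solves (6). The cuts therefore form a centred family, and by positivity they form a foliation. We may start from any round cut. We may also start at $R=0$ from an isometry $\Psi_0$ of $\omega$ onto $h$, and then the foliation starts with $U$.

Conversely, for any centred family, an $R$-dependent rotation of $\mathbb S^2$ removes the Killing part of $\beta$. Being centred removes the rest of its $\mathcal K$ component. The family is then an integral curve, which proves uniqueness. This uniqueness argument needs only $\sup|\sigma|<\sqrt{2/3}$.

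Let $R_*$ be the upper end of the maximal interval of existence. Suppose the leaves stay in a compact subset of $N$. Then $R_*<\infty$, and since the leaves are nested, $r$ is bounded above and below near $R_*$. Estimate (13) and Schauder theory for (12) bound all derivatives of $y$. The isometries $\Psi_R$ are then precompact as well. The integral curve stays in a compact subset of $\mathcal M$ and extends past $R_*$, a contradiction. This proves (A).

To prove (B), we must show that no generator runs away or lags behind. The operator $T$ is pseudodifferential of order zero, hence bounded on $L^4$. By (7) and interpolation, its norm on $L^{p_1}$ is at most 2 for some $p_1>2$. From $f=1+T(f\sigma)$ and (2),

$$\|f\|_{p_1}\le3\,\|1\|_{p_1}.$$

Fix $2<p_2<p_1$ and put $1/p_3=1/p_2-1/p_1$. Elliptic regularity and the inequalities of Sobolev and Hölder give, on $\mathbb S^2$,

$$\sup|\beta|\le C\|f\sigma\|_{p_2}\le C'\|\sigma\|_{p_3}. \tag{14}$$

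The part of a leaf where $r<R^{1/2}$ has area at most $4\pi R$, so its image in $\mathbb S^2$ has area at most $4\pi/R$. On the rest, $|\sigma|\le CR^{-\delta/2}$. Hence $\sup|\beta|\le C(1+R)^{-\nu}$ for some $\nu>0$.

Since $|\partial_R\Psi_R|=|\beta|/R$, the maps $\Psi_R$ converge uniformly as $R\to R_*$, whether $R_*$ is finite or infinite. In particular, the whole family is equicontinuous. It is also uniformly quasiconformal, because $J^{-1}\Psi_R^*h=\hat g$ is bounded.

Bojarski's theorem [9] states that a bounded quasiconformal map of a plane disc has its gradient bounded in $L^{2p}$ on the half disc, for some $p>1$. The constants depend only on the distortion, the bound and the radius. By equicontinuity it applies in stereographic charts on discs of a fixed size. Thus $\|J\|_{L^p}$ is bounded independently of $R$, and (13) gives

$$R/C\le r\le CR\qquad(0<R<R_*).$$

By (A), $R_*=\infty$. On each generator $r$ increases from $0$ to $\infty$, so the leaves cover the cone. This proves (B). In the coordinates $R$ and $z=\Psi_R(x)$, the metric of the entire cone is $|R\,dz-\beta\,dR|_h^2$, which is Bartnik's quasi-spherical form.

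We turn to the counterexample (C). We may assume $k_0\le1/2$. Choose a smooth function $k(\theta)$, symmetric about the equator, with $0\le k\le k_0$, vanishing near the poles and equal to $k_0$ on $[\epsilon,\pi-\epsilon]$. Choose a smooth compactly supported $\eta$ with $\eta(0)=0$, $\eta'(0)=1$ and $|\eta'|\le1$. With $\lambda=k(\theta)\eta(\ln r)$, consider

$$g=-du^2-2m\,du\,dr+r^2\big(e^{2\lambda}d\theta^2+e^{-2\lambda}\sin^2\theta\,d\varphi^2\big),\qquad m=\exp\int_0^r(\partial_r\lambda)^2\,r\,dr . \tag{15}$$

This is Minkowski space near $r=0$, and $u=0$ is a complete light cone with $ds=m\,dr$. It satisfies (3), and $\sigma=k\eta'\operatorname{diag}(1,-1)$. Raychaudhuri's equation

$$\frac{d^2r}{ds^2}=-\frac{|\sigma|^2}{r}\Big(\frac{dr}{ds}\Big)^2-\frac r2\,\mathrm{Ric}(\ell,\ell) \tag{16}$$

shows that $\mathrm{Ric}(\ell,\ell)=0$. The cut $r=1$ is the unit sphere. The metric is invariant under the group $\Gamma$ generated by the axial rotations and the reflections $\varphi\to-\varphi$ and $\theta\to\pi-\theta$.

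On $r=1$ we solve (5) with a $\Gamma$-invariant field $\beta=\xi(\theta)\partial_\theta$. Writing $\kappa=(1+k)/(1-k)$, the equations become

$$1+\xi'=\kappa\,(1+\xi\cot\theta),\qquad \xi(\pi/2)=0,\qquad (1-k)f=1+\xi\cot\theta .$$

Let $E'=(\kappa-1)\cot\theta\,E$ with $E(\pi/2)=1$. On the northern hemisphere $E$ is positive and nondecreasing, and

$$\xi=-E\sin\theta\int_\theta^{\pi/2}\frac{E'}{E^2\cos\theta'}\,d\theta' .$$

Near the poles $\xi$ is a constant multiple of $\sin\theta$, so $\beta$ is smooth. On $[\epsilon,\pi/2]$ we have $E=(\sin\theta)^{\kappa_0-1}$, where $\kappa_0=(1+k_0)/(1-k_0)>2$. Using $1/E(0)=1+\int_0^{\pi/2}E'E^{-2}d\theta$, we obtain at the pole

$$\frac{f(0)}{E(0)}=1-\int_0^{\pi/2}\frac{E'}{E^2}\Big(\frac1{\cos\theta}-1\Big)d\theta\le1-(\kappa_0-1)\int_\epsilon^{\pi/2}\frac{1-\cos\theta}{\sin^2\theta}\,d\theta . \tag{17}$$

The last integral equals $1-\tan(\epsilon/2)$. Since $\kappa_0-1>1$, we can fix $\epsilon$ so small that $f(0)<0$.

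Suppose $r=1$ were a leaf of some foliation by round cuts, centred or not. Then (6) would have a solution with positive lapse. Its average over $\Gamma$ is another such solution. The average lies in $\mathcal K^\perp$, as does $\xi\partial_\theta$, because $\mathcal K$ contains no nonzero $\Gamma$-invariant field. By the invertibility of $L$ the two fields are equal, which contradicts $f(0)<0$.

Next, the centred foliation of the observer at rest is unique, hence $\Gamma$-invariant. If it covered the cone, one leaf would contain the equator of $r=1$. The length of that circle forces $R=1$, so the leaf has metric $d\vartheta^2+\sin^2\vartheta\,d\varphi^2$ with

$$re^{-\lambda}\sin\theta=\sin\vartheta,\qquad d\vartheta/d\theta=re^{\lambda},\qquad\vartheta(\pi/2)=\pi/2 .$$

As $|r\partial_r\lambda|<1$, the first equation determines $r$ smoothly from $(\theta,\vartheta)\in(0,\pi)^2$. The second is then an ordinary differential equation, whose unique solution is $\vartheta=\theta$, $r=1$. We have just seen that this cut is not a leaf. This proves (C).$^1$

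It is useful to have a curvature criterion for (2). Let $\chi$ be the null shape operator and $\mathcal R$ the tidal matrix $\mathrm{Riem}(\cdot,\ell,\cdot,\ell)$. The matrix $Q=s\chi$ obeys $s\,dQ/ds=Q-Q^2-s^2\mathcal R$, with $Q(0)=1$. Assume that, in operator norm,

$$s^2\|\mathcal R\|\le 6/25 . \tag{18}$$

Now $z-z^2+6/25<0$ for $z>6/5$, and $z-z^2-6/25>0$ for $2/5<z<3/5$. The eigenvalues of $Q$ therefore cannot leave $[3/5,6/5]$. Hence (18) implies both positive expansion and (2).

We can finally define and estimate $\Lambda(t)$. Let $\langle\cdot\rangle$ be the average over the observer's sky, and label each leaf by its root mean square affine distance $t=\langle s^2\rangle^{1/2}$. Since $f>0$, $t$ increases strictly with $R$. The Gaussian curvature

$$\Lambda(t)=R^{-2}=\langle r^2\rangle^{-1}$$

is thus a strictly decreasing function of $t$ alone.

If $\mathrm{Ric}(\ell,\ell)\ge0$, then (16) gives $r\le s$, as in the light-cone theorem [10]. It follows that

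$$\Lambda(t)\ge t^{-2}, \tag{19}$$

with equality exactly when $\sigma$ and $\mathrm{Ric}(\ell,\ell)$ vanish between the vertex and the leaf.

For the energy $W$ we adopt a definite model: the lowest energy of a massless Dirac quantum on a cut, that is, the smallest positive eigenvalue of its Dirac operator. Bär [11] proved that $W^2A\ge4\pi$ for every metric of area $A$ on the two-sphere, with equality exactly for round metrics. Each leaf therefore minimizes $W$ among all cuts of its area, and

$$W(t)=\Lambda(t)^{1/2},\qquad W(t)\,t\ge1, \tag{20}$$

the second relation holding under the null energy condition.

In a conformally flat spacetime, such as the Hawking wormhole, $\sigma=0$. Then $\beta=0$, and on the expanding part of the cone the leaves are simply $r=R$. In de Sitter space $r=s=(e^{H\tau}-1)/H$, with $\tau$ the cosmic time from the vertex. This gives $\Lambda=H^2(e^{H\tau}-1)^{-2}$, which is Eq. (17a) of [1] and an equality case of (19).

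In conclusion, the curvature $\Lambda(t)$ of the causal horizon can be defined without any symmetry. Every observer has a canonical round foliation as long as the null principal curvatures differ by at most a factor of two, and no larger factor will do. These results are geometric, and they do not assume that $\Lambda(t)$ enters Einstein's equations as a source.

---

$^1$ We do not claim that the cone (15) has no round foliation at all. One that avoids the cut $r=1$ and breaks the symmetry $\Gamma$ is not excluded.

**References**

[1] H. Culetu, *On a time dependent cosmological constant*, arXiv preprint (June 2003).

[2] R. Bartnik, *Einstein equations in the null quasi-spherical gauge*, Class. Quantum Grav. **14** (1997) 2185, gr-qc/9611045.

[3] R. Bartnik, *Shear-free null quasi-spherical spacetimes*, gr-qc/9705079, Appendix A.

[4] M. Spillane, *The Einstein equations in the null quasi-spherical gauge*, PhD thesis, Australian National University (1994), as reported in [2].

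[5] H. Roesch, *The isometric embedding problem in a null cone*, arXiv:2010.15037.

[6] K. Kröncke and M. Wolff, *On the uniqueness of surfaces of constant spacetime mean curvature in asymptotically Schwarzschildean lightcones*, arXiv:2607.11411.

[7] B. Lambert and J. Scheuer, *Foliation of null cones by surfaces of constant spacetime mean curvature near MOTS*, arXiv:2603.23083.

[8] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer (1983).

[9] B. V. Bojarski, Mat. Sb. **43** (1957) 451; see also K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton (2009), Chapter 5.

[10] Y. Choquet-Bruhat, P. T. Chruściel and J. M. Martín-García, *The light-cone theorem*, arXiv:0905.2133; see also J. D. E. Grant, *Areas and volumes for null cones*, arXiv:1008.0524.

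[11] C. Bär, *Lower eigenvalue estimates for Dirac operators*, Math. Ann. **293** (1992) 39.
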